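\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\Rb{\bar{\R}_{\rm Bohr}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Hi{\mathcal{H}}
\def\K{\mathcal{K}}
\def\W{\mathfrak{W}}
\def\Wp{\mathfrak{W}_{\rm poly}}
\def\Ws{\mathfrak{W}_{\rm sm}}
\def\Z{\mathfrak{Z}}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Polymer, Cauchy and Fock states for a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polymer representation of a scalar field is built on a diffeomorphism invariant state. Existing results on the uniqueness of that state presuppose momentum operators with finite moments. We drop all such assumptions and find every diffeomorphism invariant state on the Weyl algebra of a real scalar field, on any connected manifold of dimension at least two. On a non-compact manifold the extremal ones are the polymer state and one explicit family. In part of this family the field is an operator-valued distribution, with the statistics of Cauchy white noise. On a compact manifold there is, in addition, one quantum zero mode. It follows that the polymer state is the only pure invariant state which is faithful on the configuration algebra, and that every invariant state is disjoint from every regular one. We also determine which extremal invariant states can be reached by averaging the Fock vacuum over diffeomorphisms.
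\end{abstract}

\section{Introduction}

This letter classifies the diffeomorphism invariant states of a real scalar field and compares them with the polymer and Fock states. Only positivity and invariance are assumed. Three questions lead to the problem.

The first concerns the status of the polymer representation. Extending work of Thiemann \cite{tt}, Ashtekar, Lewandowski and Sahlmann \cite{als} constructed it from an invariant, faithful measure $\mu_o$, and showed that it is inequivalent to the Fock representation. Is it forced on us by background independence? The closest result is due to Kami\'nski, Lewandowski and Oko{\l}\'ow \cite[Theorem 3.1]{klo}. They proved that there is only one invariant state on the $\star$-algebra generated by point holonomies and unbounded momenta with compactly supported smooth smearings. (Momenta smeared with characteristic functions give a different algebra, with further states \cite{klb,klo}.) Their proof adapts the one for the holonomy-flux algebra \cite{lost} and rests on second moments. The uniqueness theorem for the Weyl algebra of quantum geometry \cite{fl} assumes regularity of the fluxes. Such hypotheses are restrictive in a subject whose basic representations are not regular, and one would like to know what happens without them.

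The second question is whether background independence forbids a field operator, as the polymer example suggests. Invariant states on the Heisenberg algebra are excluded by considering $n$-point distributions; see \cite{aa} for the metric and \cite{tt24} for general tensor densities. Invariant Fock states do exist if the basic variables are changed to half-densities \cite{tt24,tt26}. Arguments with $n$-point distributions, however, say nothing about states without moments. We will see that such states exist for an ordinary scalar, and that the field operator is well defined in them.

The third question is how invariant states are related to the Fock vacuum. Polymer states are known to be singular limits of Gaussian states \cite{cvz,bm,tt26}. Here we ask which invariant states arise from one fixed vacuum when the only operations allowed are diffeomorphisms, mixing and limits.

In part II we construct a family of invariant states and state the main theorem, which says that the family is complete. Part III contains the proof. Its new ingredient is an estimate (Lemma 2) which takes the place of both the moment and the continuity assumptions. In part IV we compare the invariant states with the polymer and Fock states. Part V discusses the scope of the results.

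\section{The invariant states}

We first introduce one algebra which contains both the polymer variables and the usual smeared fields. We then construct invariant states on it.

Let $\Sigma$ be a connected smooth manifold without boundary, of dimension $d\ge 2$. Let $\G$ be the group of diffeomorphisms which are isotopic to the identity through a compactly supported isotopy. Momenta are labelled by the space $\D=C_c^\infty(\Sigma,\R)$. Configuration variables are labelled by the space $\F$ of signed measures
\be\label{F}
F=f+\sum_{j}\lambda_j\,\delta_{x_j},
\ee
where $f$ is a real smooth density of compact support, the sum is finite, the points $x_j$ are distinct and $\lambda_j\in\R$. We write $F(g)=\int g\,dF$ and $\|f\|_1=\int|f|$, and set $\hbar=1$. The Weyl algebra $\W$ is the $C^\star$ algebra generated by unitaries $W(z)$, $z=(F,g)\in\F\oplus\D$, with
\be\label{weyl}
W(z)W(z')=e^{\frac i2\sigma(z,z')}\,W(z+z'),\qquad \sigma(z,z')=F'(g)-F(g').
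\ee
Its states are the normalized positive functionals on the linear span of the $W(z)$ \cite{mstv}. We put $U(F)=W(F,0)$ and $V(g)=W(0,g)$. These stand for $e^{i\phi(F)}$ and $e^{i\pi(g)}$, and satisfy
\be\label{uv}
V(g)U(F)=e^{iF(g)}\,U(F)V(g).
\ee
The labels with $f=0$ generate the holonomy-momentum algebra $\Wp$ of \cite{als}. The labels without point masses generate the standard Weyl algebra $\Ws$. A diffeomorphism acts by $\varphi\cdot z=(\varphi_*F,\,g\circ\varphi^{-1})$ and $\alpha_\varphi W(z)=W(\varphi\cdot z)$. A state is \emph{invariant} if $\omega\circ\alpha_\varphi=\omega$ for all $\varphi\in\G$.

We will repeatedly use \emph{extension by zero}. Let $\omega$ be a state on the subalgebra generated by a linear subspace $\mathcal L$ of labels, and set $\omega(W(z))=0$ for $z\notin\mathcal L$. The result is a state on $\W$. Indeed, a finite combination of generators has the form $X=\sum_aW(z_a)X_a$, with the $z_a$ in distinct cosets of $\mathcal L$ and the $X_a$ in the subalgebra. Then $\omega(X^*X)=\sum_a\omega(X_a^*X_a)\ge0$.

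The \emph{polymer state} is the extension by zero of the trivial character of the momentum algebra:
\be
\omega_o\big(U(F)V(g)\big)=\delta_{F,0}.
\ee
On $\Wp$ its GNS representation is the one of \cite{als}. By (\ref{uv}), it is the only state with $\omega(V(g))=1$ for all $g$. Hence it is pure.

The other states are parametrized by two spaces of functions, both compact for pointwise convergence.

i) $K_{\rm poly}$ consists of the positive definite functions $n$ on $\R$ with $n(0)=1$, continuous or not. By Bochner's theorem these are the Fourier transforms of the regular probability measures $\nu$ on the Bohr compactification $\Rb$.

ii) $K_{\rm sm}$ consists of the functions $a:[0,\infty)\to\mathbb C$ with $|a|\le1$, $a(0)=1$ and $a(s+s')=a(s)a(s')$. If $a$ has no zero, then $-\log|a|$ is additive and non-negative, hence linear, and $a/|a|$ extends to a character of $\R$. Thus $a(s)=e^{-cs}e^{i\beta s}$ with $c\ge 0$ and $\beta\in\Rb$. If $a$ has a zero, it vanishes for all $s>0$. We denote this element by $c=\infty$.

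Put $K=K_{\rm sm}\times K_{\rm poly}$. For $F$ as in (\ref{F}), let $s_\pm$ be the integrals of the positive and negative parts of $f$, and define $\widehat F\in C(K)$ by
\be\label{hat}
\widehat F(a,n)=a(s_+)\,\overline{a(s_-)}\,\prod_jn(\lambda_j)
= e^{\,i\beta\int f-c\|f\|_1}\,\prod_jn(\lambda_j).
\ee
For $c=\infty$ the exponential is read as $\delta_{f,0}$. The functions $\widehat F$ include $1$ and separate points. They are closed under conjugation, and under products (take labels with disjoint supports). So they span a dense subspace of $C(K)$.

For each $k\in K$, the map $F\mapsto\widehat F(k)$ is positive definite on $\F$. This is clear for the factors involving $\beta$ and $n$. The factor $e^{-c\|f\|_1}$ is the limit of $\prod_i\exp(-c|\int_{C_i}f|)$ along finer and finer partitions $\{C_i\}$ of $\Sigma$, and $e^{-c|t|}$ is the Fourier transform of a Cauchy distribution. Extension by zero therefore gives invariant states
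\be\label{omk}
\omega_k\big(U(F)V(g)\big)=\delta_{g,0}\;e^{\,i\beta\int f-c\|f\|_1}\,\prod_jn(\lambda_j).
\ee

If $\Sigma$ is compact there are more, because $\D$ then contains the constants. Let $Z$ be the group of constant functions in $\D$, with the discrete topology. Thus $Z=\R$ if $\Sigma$ is compact, and $Z=\{0\}$ otherwise. An element $t\in Z$ acts on $K$ by $a(s)\mapsto e^{its}a(s)$, $n(\lambda)\mapsto e^{it\lambda}n(\lambda)$. Let $\Z=C(K)\rtimes Z$ be the crossed product. It is the universal $C^\star$ algebra generated by $C(K)$ and a unitary representation $v_t$ of $Z$ with
\be\label{cov}
v_t\,\widehat F\,v_t^*=e^{itF(1)}\,\widehat F .
\ee
For a state $\rho$ on $\Z$ define
\be\label{omrho}
\omega_\rho\big(U(F)V(g)\big)=\begin{cases}\rho(\widehat F\,v_g)& \text{if } g\in Z,\\ 0&\text{otherwise.}\end{cases}
\ee
To check positivity it suffices, by extension by zero, to take $X=\sum_ic_iU(F_i)V(t_i)$ with $t_i\in Z$. By (\ref{uv}) and (\ref{cov}),
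\[
\omega_\rho(X^*X)=\rho\Big(\sum_{i,j}\bar c_ic_j\,v_{t_i}^*\,\widehat{F_j-F_i}\;v_{t_j}\Big).
\]
This is non-negative because the matrix $[\widehat{F_j-F_i}]$ is positive at each point of $K$. Clearly $\omega_\rho$ is invariant. Our main result is that there are no other invariant states.

\stat{Theorem 1}{The invariant states on $\W$ are exactly the states
\be\label{main}
\omega=p\,\omega_o+(1-p)\,\omega_\rho ,
\ee
where $0\le p\le1$ and $\rho$ is a state on $\Z$. The weight $p$ is unique, and so is $\rho$ if $p<1$. The same holds for $\Wp$ and for $\Ws$, with $K$ replaced by $K_{\rm poly}$ and $K_{\rm sm}$ respectively.}

If $\Sigma$ is not compact, then $\rho$ is a probability measure on $K$. The extremal invariant states are then $\omega_o$ and the $\omega_k$, and every invariant state is a unique mixture of them. If $\Sigma$ is compact, $v_t$ describes one quantum degree of freedom, the momentum of the constant mode. In either case invariance under $\G$ implies invariance under all diffeomorphisms.

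\emph{Remark}: On $\Ws$, take $0<c<\infty$ and $\beta\in\R$. Then $t\mapsto U(tf)$ is strongly continuous in the GNS representation of $\omega_k$, so $\hat\phi(f)$ exists as a self-adjoint operator. It has a Cauchy distribution of width $c\|f\|_1$. On $\R^3$, Minlos' theorem turns (\ref{omk}) into a $\G$-invariant probability measure on the tempered distributions, the same space that carries the Fock measure. This measure is Cauchy white noise, shifted by $\beta$. The noise, and its invariance under non-singular transformations, are familiar in probability theory \cite{st,ro}; see \cite{bdk} for positive definite functions of $L^p$ norms. On $\Wp$, the states (\ref{omk}) correspond to the product measures $\nu^{\otimes\Sigma}$, as one would expect from the de Finetti theorem \cite{hs}. What is new in Theorem 1 is the completeness of the list on the non-commutative algebra, with no continuity assumed.

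\section{Completeness of the list}

By a \emph{ball} we mean the image of a smooth embedding of the closed unit $d$-ball in $\Sigma$. We need two facts from differential topology.

i) \emph{The disc theorem} \cite[Ch.~8, Theorem 3.1]{hi}. Two embeddings of the closed $d$-ball in a connected $d$-manifold without boundary are related by a compactly supported ambient isotopy, provided they induce the same orientation when the manifold is orientable. For $d\ge2$ the complement of a ball in $\Sigma$ is connected, and it is orientable only if $\Sigma$ is. Applying the theorem in this complement gives the following. Let $B$ be a ball, and let $\varphi_1,\varphi_2,\varphi_1',\varphi_2'\in\G$ satisfy $\varphi_1B\cap\varphi_2B=\varphi_1'B\cap\varphi_2'B=\emptyset$. Then some $\chi\in\G$ has $\chi\varphi_i=\varphi_i'$ on $B$ for $i=1,2$.

ii) \emph{Moser's theorem} \cite{mo}. Let $f,f'$ be smooth densities which are positive on a connected open set $O$, and suppose that $f'-f$ has compact support in $O$ and zero integral. Then $f'=\varphi_*f$ for some $\varphi\in\G$ supported in $O$. (Write $f-f'$ as the divergence of a vector density $Y$ compactly supported in $O$, and integrate the vector field $Y/((1-t)f+tf')$.)

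Fix an invariant state $\omega$ on $\W$, with GNS space $\Hi$ and cyclic vector $\Omega$. We suppress the symbol for the representation. Diffeomorphisms act by the unitaries $T_\varphi A\Omega=\alpha_\varphi(A)\Omega$. Let $\Hi_0$ be the space of vectors fixed by all $T_\varphi$, and let $E$ be the projection onto it. For $A\in\W$, let $\bar A$ be the operator $EAE$ on $\Hi_0$. Then $\overline{\alpha_\varphi A}=\bar A$. We say that $A$ is \emph{supported} in a closed set if it is a finite combination of generators whose labels are supported in that set.

The first lemma is a cluster property. Its proof is the averaging argument of de Finetti type theorems \cite{hs,sto}.

\stat{Lemma 1}{If $A$ is supported in a ball $B$, and $X$ in a compact set disjoint from $B$, then $\overline{XA}=\bar X\bar A$. The operators $\bar A$, with $A$ supported in some ball, all commute.}

\pf Take a slightly larger ball $B'$ which still avoids the support of $X$. Choose $\varphi_j\in\G$ supported in $B'$ so that the balls $\varphi_jB$ are pairwise disjoint and shrink to a point $x$. Let $A_j=\alpha_{\varphi_j}A$ and $\psi\in\Hi_0$. By i), the product $\langle\alpha_\varphi(A)\psi,\alpha_{\varphi'}(A)\psi\rangle$ has one and the same value $\gamma$ whenever $\varphi B\cap\varphi'B=\emptyset$. The means $\psi_N=N^{-1}\sum_{j\le N}A_j\psi$ therefore satisfy
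\[
\langle\psi_N,\psi_{N'}\rangle=\gamma+\frac{\|A\psi\|^2-\gamma}{\max(N,N')} .
\]
So they converge to a vector $\psi_\infty$ with $\|\psi_\infty\|^2=\gamma$.

If $\varphi(x)\ne x$, then $\varphi\varphi_jB$ and $\varphi_lB$ are disjoint for all large $j,l$. Hence $\langle\psi_\infty,T_\varphi\psi_\infty\rangle=\gamma$, and $T_\varphi\psi_\infty=\psi_\infty$. Such $\varphi$ generate $\G$, so $\psi_\infty\in\Hi_0$. Since $E\psi_N=EA\psi$, we get $\psi_\infty=\bar A\psi$. Each $\varphi_j$ leaves $X$ unchanged, so $EXA\psi=EX\psi_N\to\bar X\bar A\psi$.

For the last claim, move one of the two elements so that the two balls are disjoint. This does not change its bar, and the elements then commute. \done

The second lemma says that if $z$ can absorb $N$ copies of $\zeta$ independently, without leaving its orbit, then $W(\zeta)$ almost fixes the range of $\bar W(z)^*$.

\stat{Lemma 2}{Let $z$ be any label. Let $\zeta_1,\dots,\zeta_N\in\G\cdot\zeta$ be supported in pairwise disjoint balls, with $\sigma(z,\zeta_j)=0$. Suppose that $z+\sum_{j\in S}\zeta_j\in\G\cdot z$ for every subset $S\subset\{1,\dots,N\}$. Then for $\psi\in\Hi_0$ with $\|\psi\|\le1$, the vector $\eta=\bar W(z)^*\psi$ satisfies
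\be\label{key}
\|W(\zeta)\eta-\eta\|\le 2/\sqrt N .
\ee}

\pf Put $Y=\bar W(z)$. For each $S$ we have $Y=EW(z)\prod_{j\in S}W(\zeta_j)E$. Averaging over the $2^N$ subsets gives $Y=EW(z)RE$, where $R=\prod_j\frac12(1+W(\zeta_j))$. By Lemma 1,
\[
Y^*Y\le \overline{R^*R}=\kappa^N,\qquad \kappa=\tfrac14\big(2+\bar W(\zeta)+\bar W(\zeta)^*\big),\qquad 0\le\kappa\le1 .
\]
Therefore
\[
\|(1-\kappa)^{1/2}Y^*\|^2=\|(1-\kappa)^{1/2}\,Y^*Y\,(1-\kappa)^{1/2}\|\le\max_{0\le x\le1}(1-x)x^N\le 1/N .
\]
Since $\eta\in\Hi_0$, we have $\|W(\zeta)\eta-\eta\|^2=4\langle\eta,(1-\kappa)\eta\rangle\le4/N$. \done

We apply this estimate first to the momenta. Let $Q$ be the projection onto the vectors fixed by all $V(g)$. It commutes with every $T_\varphi$, and hence with $E$. Put $p=\|Q\Omega\|^2$.

\stat{Lemma 3}{If $F\ne0$, then $\bar U(F)Q=Q\bar U(F)=0$. If $g$ is not constant, then $\omega(U(F)V(g))=p\,\delta_{F,0}$ for all $F$.}

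\pf Let $\psi\in Q\Hi_0$ and $F\neq 0$. By (\ref{uv}), $T_\varphi U(F)\psi=U(\varphi_*F)\psi$ is a joint eigenvector of the $V(g)$, with eigenvalues $e^{i(\varphi_*F)(g)}$. Distinct measures $\varphi_*F$ give orthogonal vectors, and the orbit of $F$ is infinite. These vectors all have the same norm and the same projection on $\Hi_0$, so that projection is zero. Taking adjoints completes the first claim.

Now let $z=(F,g)$ with $g$ not constant, and put $\eta=\bar W(z)^*\Omega$. We will show that $Q\eta=\eta$. There is an open set, free of point masses, on which $dg\ne0$ and on which $f$ is either identically zero or nowhere zero. In it we can find a coordinate cube $C=(0,\ell)^d$ on which
\be
g=x^1+{\rm const},\qquad f=\vartheta\,d^dx,\qquad \vartheta\in\{0,1,-1\}.
\ee
To normalize a non-zero $f$, replace $x^2$ by the integral of $|f|$ along the $x^2$ direction.

Fix a non-zero $u\in C_c^\infty(C)$ with $|\partial_1u|<1$ and $\int u\,d^dx=0$. For $0<\tau\le1$ put $N=\lfloor1/\tau\rfloor$, and for $j=0,\dots,N-1$ define
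\[
u_j(x)=u(x^1,\,x^2/\tau-j\ell,\,x^3,\dots,x^d),\qquad \zeta_j=(\vartheta\,\partial_1u_j\,d^dx,\;u_j).
\]
These labels are supported in disjoint slabs of $C$, and hence in disjoint balls. For a subset $S$, the map
\[
\varphi_S(x)=\Big(x^1+\sum_{j\in S}u_j(x),\;x^2,\dots,x^d\Big)
\]
belongs to $\G$; deformations of this kind are used in \cite{lost,klo}. Its Jacobian is $1+\sum_{j\in S}\partial_1u_j$, so
\[
\varphi_S^{-1}\cdot z=z+\sum_{j\in S}\zeta_j .
\]
Integration by parts gives $\sigma(z,\zeta_j)=-2\vartheta\int u_j\,d^dx=0$. Finally, $\zeta_j$ is the image of
\[
\zeta^\tau=(\tau\vartheta\,\partial_1u\,d^dx,\;u)
\]
under $x^2\mapsto\tau(x^2+j\ell)$. By the disc theorem, this map agrees with an element of $\G$ on a ball containing the support of $u$. Lemma 2 applies, and since $N\ge1/(2\tau)$,
\be
\|W(\zeta^\tau)\eta-\eta\|\le3\sqrt\tau .
\ee
We have $(0,u)=2\zeta^\tau-\zeta^{2\tau}$, and $\sigma(\zeta^\tau,\zeta^{2\tau})=0$ because $\int u\,\partial_1u\,d^dx=0$. Hence $V(u)=W(\zeta^\tau)^2\,W(\zeta^{2\tau})^{-1}$ for $\tau\le\frac12$, and
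\[
\|V(u)\eta-\eta\|\le6\sqrt\tau+3\sqrt{2\tau}.
\]
Letting $\tau\to0$ gives $V(u)\eta=\eta$.

The set $J=\{u'\in\D: V(u')\eta=\eta\}$ is an additive group. It is $\G$-invariant because $\eta\in\Hi_0$, and it contains the non-constant function $u$. Choose a coordinate cube $C'$ on which $u=x^1+{\rm const}$. If $u'\in C_c^\infty(C')$ and $|\partial_1u'|<1$, then $u+u'$ is in the orbit of $u$, as above, so $u'\in J$. Taking integer multiples gives $C_c^\infty(C')\subset J$. The images of $C'$ under $\G$ cover $\Sigma$, so a partition of unity gives $J=\D$.

Thus $Q\eta=\eta$, and
\[
\omega(W(z))=\langle\eta,\Omega\rangle=\langle\eta,Q\Omega\rangle=\langle\Omega,W(z)Q\Omega\rangle .
\]
It follows that $\omega(U(F)V(g))=\langle\Omega,\bar U(F)Q\Omega\rangle=p\,\delta_{F,0}$. \done

Next we turn to the configuration variables. Here Lemma 2 yields the continuity that we did not assume.

\stat{Lemma 4}{Let $F$ have smooth part $f\ne0$. Let $u_i$ be smooth densities supported in a fixed compact set, with $\int u_i=0$ and $\|u_i\|_1\to0$. Then $\bar U(F+u_i)\to\bar U(F)$ strongly.}

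\pf Let $\Hi_1\subset\Hi_0$ be the closed span of the ranges of the operators $\bar U(F')$, where $F'$ has non-zero smooth part. This family is closed under adjoints, so all its members vanish on $\Hi_0\ominus\Hi_1$. For large $i$ it contains $\bar U(F+u_i)$. It therefore suffices to show that $U(u_i)\eta\to\eta$ for $\eta\in\Hi_1$. By density we may take $\eta=\bar U(F')^*\psi$, where $\psi\in\Hi_0$, $\|\psi\|\le1$, and $F'$ has smooth part $f'\ne0$.

Choose a ball, free of point masses of $F'$, on which $f'$ has no zero. Let $O$ be its interior. We take $f'>0$ there; the other sign is treated in the same way. Put $I=\int_Of'$. Let $u$ be a smooth density supported in some ball, with $\int u=0$, and let $N\geq 1$ satisfy $N\|u\|_1<I$. We claim that
\be\label{l1}
\|U(u)\eta-\eta\|\le2/\sqrt N .
\ee
Place $N$ images $u^{(1)},\dots,u^{(N)}$ of $u$ under $\G$ in disjoint balls inside $O$. Choose a smooth density $w\ge\sum_j|u^{(j)}|$, compactly supported in $O$, with $\int w<I$. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi<1$ and $\int\chi f'=\int w$. Put $F''=F'+w-\chi f'$. For every $S$, the smooth part of $F''+\sum_{j\in S}u^{(j)}$ is at least $(1-\chi)f'>0$ on $O$. It differs from $f'$ by a density with compact support in $O$ and zero integral. By Moser's theorem, all these labels are in the orbit of $F'$. In particular $\bar U(F'')=\bar U(F')$. Lemma 2, with $z=(F'',0)$ and $\zeta=(u,0)$, now gives (\ref{l1}).

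This proves $U(u_i)\eta\to\eta$ when each $u_i$ is supported in a ball. In general, cover the fixed compact set by the interiors of balls $B_1,\dots,B_r$, ordered so that each interior after the first meets an earlier one. Split $u_i$ with a partition of unity. Starting from $B_r$, transfer the integral of each piece to an earlier ball, using a non-negative density of unit integral supported in the overlap. This writes $u_i$ as a sum of $r$ densities, each supported in a ball, with zero integral and norm at most $2\|u_i\|_1$. The triangle inequality completes the proof. \done

\stat{Lemma 5}{There is a unital $\star$-homomorphism $\varpi$ from $C(K)$ to the operators on $\Hi_0$ with $\varpi(\widehat F)=\bar U(F)$ for all $F\in\F$.}

\pf Let $f,f'\ge0$ have the same integral $s>0$. Choose a smooth $w\ge0$ of compact support and integral $s$, positive on a connected open set containing both supports. By Moser's theorem, $(1-t)f+tw$ and $(1-t)f'+tw$ lie in one orbit for $0<t<1$. Letting $t\to0$ and using Lemma 4, we get $\bar U(f)=\bar U(f')$. Call this operator $\mathbf a(s)$, and put $\mathbf a(0)=1$. Computing it with densities supported in disjoint balls, Lemma 1 gives $\mathbf a(s+s')=\mathbf a(s)\mathbf a(s')$.

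Next put $\mathbf n(\lambda)=\bar U(\lambda\delta_x)$. This does not depend on $x$, and $\sum_{i,j}\bar c_ic_j\,\mathbf n(\lambda_j-\lambda_i)\ge0$. We claim that
\be\label{prod}
\bar U(F)=\mathbf a(s_+)\,\mathbf a(s_-)^*\prod_j\mathbf n(\lambda_j).
\ee
Suppose first that $f$ is a finite sum of densities, each of one sign, supported in disjoint balls which avoid the points $x_j$. Then (\ref{prod}) follows from Lemma 1. Any $f\ne0$ is an $L^1$ limit of such sums, supported within the support of $f$ and having the same $s_\pm$. To see this, use the Vitali covering theorem to fill the open sets $\{f>0\}$ and $\{f<0\}$, with the $x_j$ removed, by finitely many disjoint balls, up to a set of small measure. Cut $f$ off inside these balls, and rescale its positive and negative parts by constants close to $1$. Lemma 4 then gives (\ref{prod}) in general.

By Lemma 1, the contractions $\mathbf a(s)$ and $\mathbf n(\lambda)$ generate a commutative unital $C^\star$ algebra. Evaluating a character on them gives a point $(a,n)$ of $K$. This defines a continuous map from the Gel'fand spectrum to $K$. Let $\varpi$ be the pull-back along this map. Comparing (\ref{hat}) with (\ref{prod}) gives $\varpi(\widehat F)=\bar U(F)$. \done

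\noindent\emph{Proof of Theorem 1.} For $t\in Z$, the operator $V(t)$ commutes with $Q$ and with all $T_\varphi$. So it preserves $\Hi_0$, where $V(t)\bar U(F)V(t)^*=e^{itF(1)}\bar U(F)$. Hence $\varpi$ extends to a representation of $\Z$ with $\varpi(v_t)=V(t)$. Put $\Omega'=(1-Q)\Omega$, a vector in $\Hi_0$ with $\|\Omega'\|^2=1-p$. By the first part of Lemma 3,
\[
\omega\big(U(F)V(t)\big)=p\,\delta_{F,0}+\langle\Omega',\varpi(\widehat Fv_t)\,\Omega'\rangle ,\qquad t\in Z.
\]
Together with the second part of Lemma 3, this is (\ref{main}), with $(1-p)\rho=\langle\Omega',\varpi(\cdot)\Omega'\rangle$.

In any decomposition (\ref{main}), $p=\omega(V(g))$ for non-constant $g$. If $p<1$, then $\rho$ is determined on the elements $\widehat Fv_t$, which span a dense subspace of $\Z$.

Finally, an invariant state on $\Wp$ or $\Ws$ extends by zero to an invariant state on $\W$. Restricting (\ref{main}) back involves only functions on $K_{\rm poly}$ or on $K_{\rm sm}$. The construction of $\omega_\rho$ and the uniqueness argument apply to these algebras unchanged. \done

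\emph{Remark}: The condition $d\ge2$ cannot be dropped. On $\Sigma=\R$ the total variation of $g$ is diffeomorphism invariant. For $c>0$, extension by zero from the momentum algebra therefore gives invariant states
\be\label{oned}
\omega\big(U(F)V(g)\big)=\delta_{F,0}\,\exp\Big(-c\int|g'(x)|\,dx\Big).
\ee
They are not of the form (\ref{main}), and all the momentum operators exist in them. There is no conflict with \cite{klo}, since these momenta are Cauchy distributed and have no second moment. The example shows that uniqueness for the Weyl algebra is not a formal consequence of uniqueness for the $\star$-algebra.

\section{Comparison}

We begin with the place of the polymer state in the list. In both corollaries, $\omega$ is an invariant state on any one of $\W$, $\Wp$ and $\Ws$.

\stat{Corollary 1}{Each of the following conditions implies $\omega=\omega_o$.\\
i) For one non-constant $g$, the function $t\mapsto\omega(V(tg))$ is continuous at $t=0$.\\
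ii) $\omega$ is pure, and $|\omega(U(F))|<1$ for one $F$ with $F(1)=0$.\\
In particular, $\omega_o$ is the only pure invariant state which is faithful on the algebra generated by the $U(F)$.}

\pf For i), note that $\omega(V(tg))=p$ for all $t\ne0$.

For ii), purity gives $p=0$ or $p=1$. Suppose $p=0$. Then $\omega$ is the extension by zero of its restriction to the subalgebra with $g\in Z$. Extension by zero is affine and injective, so this restriction is pure. If $F(1)=0$, then $U(F)$ is a central unitary of the subalgebra. A pure state has modulus one on such an element, which contradicts ii).

Lastly, if $\omega(U(F))=e^{i\theta}$ with $F\ne0$, then $\omega$ vanishes on the non-zero positive element $|U(F)-e^{i\theta}|^2$ and is not faithful. The state $\omega_o$ is faithful on the configuration algebra because it is given there by the Haar measure of the spectrum. \done

Thus the three properties established in \cite{als}, namely invariance, faithfulness of the measure and irreducibility, already characterize the polymer representation. The next corollary extends the inequivalence of the polymer and Fock representations to all invariant states and all regular representations.

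\stat{Corollary 2}{In the GNS representation of $\omega$ the following hold.\\
i) If $F\ne0$ and $g$ is not constant, there is no non-zero vector $\psi$ for which $t\mapsto W(tF,tg)\psi$ is continuous. Hence the representation is disjoint from every regular representation.\\
ii) For the flow $\varphi_t$ of a non-zero compactly supported vector field, $T_{\varphi_t}$ is not weakly continuous. Hence it has no self-adjoint generator.}

\pf By Theorem 1, $\omega(W(F',g'))=0$ whenever $F'\ne0$ and $g'$ is not constant. So a matrix element of $W(tF,tg)$ between vectors of the form $W(z')\Omega$ is non-zero for at most two values of $t$. By approximation, $\langle\psi,W(tF,tg)\psi\rangle$ vanishes for all but countably many $t$, for every $\psi$. This gives i).

For ii), take $z=(F,g)$ with $F\neq0$ and $g\neq 0$ supported in a small flow box of the vector field. For small $t\ne0$, the label $\varphi_t\cdot z-z$ has a non-zero first entry and a non-constant second entry. Hence $T_{\varphi_t}W(z)\Omega$ is orthogonal to $W(z)\Omega$. \done

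Although they are disjoint from the Fock vacuum, invariant states can be built from it. Let $\Sigma=\R^3$, and identify densities with functions by means of $d^3x$. The vacuum of mass $m\ge0$ is the state on $\Ws$ given by
\[
\omega_{\rm Fock}(W(f,g))=\exp\Big[-\tfrac14\big(f,(m^2-\Delta)^{-1/2}f\big)-\tfrac14\big(g,(m^2-\Delta)^{1/2}g\big)\Big].
\]
Let $\K$ be the weak$^*$ closed convex hull of the states $\omega_{\rm Fock}\circ\alpha_\varphi$, $\varphi\in\G$. For $0\le c\le\infty$, let
\[
\omega_c(W(f,g))=\delta_{g,0}\,e^{-c\|f\|_1}.
\]
By Theorem 1, every extremal invariant state on $\Ws$ other than $\omega_o$ is some $\omega_c$, with the field shifted by a constant $\beta\in\Rb$.

\stat{Theorem 2}{For every $m\ge0$, the extremal invariant states on $\Ws$ which lie in $\K$ are exactly $\omega_o$ and the states $\omega_c$, $0\le c\le\infty$.}

\pf Every state in $\K$ is non-negative on each $W(f,g)$. For $c<\infty$ this forces $\beta=0$, so the condition is necessary. For the converse it suffices to check convergence on the generators.

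On any compact set the dilation $x\mapsto Lx$ agrees with an element of $\G$. So $\K$ contains the dilated vacuum
\[
\omega^{(L)}(W(f,g))=\exp\big[-\tfrac14q_L(f)-\tfrac14q'_L(g)\big].
\]
In terms of the unitary Fourier transform,
\be
q_L(f)=\frac1{L^2}\int\frac{|\tilde f(\xi)|^2\,d^3\xi}{(\xi^2+L^2m^2)^{1/2}},\qquad
q'_L(g)=L^2\int|\tilde g(\xi)|^2(\xi^2+L^2m^2)^{1/2}\,d^3\xi .
\ee
Therefore $\omega^{(L)}\to\omega_o$ as $L\to0$, and $\omega^{(L)}\to\omega_{c=0}$ as $L\to\infty$.

Next, fix distinct points $x_1,\dots,x_n$ and numbers $s_j>0$. We claim that $\K$ contains the state
\be\label{pts}
W(f,g)\mapsto\delta_{g,0}\exp\Big[-\tfrac14\sum_js_j\,f(x_j)^2\Big].
\ee
We use the position space form
\[
q_L(f)=\iint f(x)\,G\big(L(x-y)\big)f(y)\,d^3x\,d^3y,
\]
where $G(x)=mK_1(m|x|)/(2\pi^2|x|)$ is the kernel of $(m^2-\Delta)^{-1/2}$, read as $1/(2\pi^2|x|^2)$ for $m=0$. It is continuous away from $0$, tends to infinity at $0$, and satisfies $0<G(x)\le1/(2\pi^2|x|^2)$. We also write $q_L(\cdot,\cdot)$ for the associated bilinear form.

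Fix $L$. Let $B_j$ be the round ball of radius $\varepsilon$ about $x_j$, and let $b_j$ be Lebesgue measure restricted to $B_j$. Then $q_L(b_j)\to0$ as $\varepsilon\to0$. Take a flow supported in $B_j$ which contracts the concentric ball of radius $\varepsilon/2$ towards $x_j$. Along this flow, the value of $q_L$ on the push-forward of $b_j$ varies continuously, and it tends to infinity by Fatou's lemma. So for small $\varepsilon$ there is a $\varphi^\varepsilon\in\G$, supported in $\bigcup_jB_j$ and preserving each $B_j$, such that $e_j=\varphi^\varepsilon_*b_j$ has $q_L(e_j)=s_j$ for all $j$.

Since $|f-f(x_j)|\le{\rm const}\cdot\varepsilon$ on $B_j$, we have
\[
\varphi^\varepsilon_*f=f+\sum_jf(x_j)\,e_j+f_\varepsilon,\qquad |f_\varepsilon|\le{\rm const}\sum_j(\varepsilon\,e_j+b_j).
\]
The kernel is positive, so $q_L(f_\varepsilon)\to0$. The total mass of each $e_j$ tends to zero. Hence $q_L(f,e_j)\to0$, and $q_L(e_j,e_l)\to0$ for $j\ne l$. It follows that
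\[
q_L(\varphi^\varepsilon_*f)\to q_L(f)+\sum_js_jf(x_j)^2 \qquad(\varepsilon\to0).
\]
Also $g\circ(\varphi^\varepsilon)^{-1}\to g$ uniformly, with supports in a fixed compact set. Fatou's lemma in Fourier space gives
\[
\liminf_{\varepsilon\to0}\,q'_L\big(g\circ(\varphi^\varepsilon)^{-1}\big)\ge q'_L(g).
\]
As $L\to\infty$ we have $q_L(f)\to0$, and $q'_L(g)\to\infty$ for $g\ne0$. So, on any finite set of generators, $\omega^{(L)}\circ\alpha_{\varphi^\varepsilon}$ is as close as we wish to (\ref{pts}) if we first take $L$ large and then $\varepsilon$ small. These states lie in $\K$, which proves the claim.

Finally, let $0<c<\infty$. Take the $x_j$ to be the points of the lattice $h\mathbb Z^3$ with $|x_j|\le1/h$. Put $s_j=4c^2h^6S_j$, where the $S_j$ are independent positive random variables with Laplace transform $e^{-\sqrt t}$ (the one-sided stable law of index $\frac12$ \cite{st}). The average of (\ref{pts}) over the $S_j$ lies in $\K$, since $\K$ is closed and convex. It equals
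\[
\delta_{g,0}\exp\Big[-c\,h^3\sum_j|f(x_j)|\Big],
\]
which tends to $\omega_c(W(f,g))$ as $h\to0$. Letting $c\to\infty$ gives $\omega_\infty\in\K$. \done

\emph{Remark}: The $r$-Fock measure of \cite{als} has Fourier transform $\exp[-\frac14\sum_{i,j}G_{ij}\lambda_i\lambda_j]$. Here $G_{ij}$ depends only on $x_i-x_j$ and decays at large separation. Under dilations with $L\to\infty$ the measure therefore converges to a product $\nu^{\otimes\Sigma}$, with $\nu$ Gaussian. This limit is invariant and faithful, and it differs from $\mu_o$. So purity cannot be omitted in Corollary 1.

\section{Outlook}

For a real scalar field, the three questions of the introduction now have definite answers. Background independence alone does not select the polymer state, but every alternative loses all the non-constant momentum operators. It does allow a field operator, as the Cauchy states show, but never a field operator and a momentum operator together. The polymer state is the short distance limit of the Fock vacuum, and the Cauchy states arise when the vacuum is compressed at random around many points.

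The results are kinematical, and they concern one real field with smooth, compactly supported smearings. We have not classified the invariant states in one dimension, where (\ref{oned}) shows that the answer is different. Nor have we treated multiplets, gauge fields, or momenta smeared over regions. The proofs of Lemmas 1 and 2 use only the Weyl relations, locality and the disc theorem. They may therefore help to remove the regularity assumptions in those settings as well.

\end{document}
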